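# Fast transforms sample like Gaussians: Universality of the error in randomized low-rank approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomized range finder approximates a matrix from a few random samples of its range. Gaussian samples have a sharp theory, while samples taken with a fast Fourier or Hadamard transform are much cheaper. Experiments have long indicated that the two are equally accurate, even with very little oversampling.

This paper proves that they are. With two rounds of a randomized Fourier transform, or three rounds of a randomized Hadamard transform, the Frobenius error has asymptotically the same distribution as the Gaussian error. The singular values of the residual also agree, up to a vanishing fraction of that error. The result is uniform over all input matrices with $n$ columns and all sample sizes $\ell\le n/2$. In particular, the Gaussian error factor $1+k/(p-1)$ for $k+p$ samples carries over to fast transforms, outside an event of vanishing probability. Neither number of rounds can be reduced.

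## Part I: Introduction

## 1. Overview

Halko, Martinsson, and Tropp [10] proved that $k+p$ Gaussian samples capture a rank-$k$ approximation when $p$ is as small as five or ten. For the subsampled random Fourier transform (SRFT), their guarantee needs order $k\log k$ samples, and its error factor depends on the ambient dimension. Their experiments showed no such difference, and they left the discrepancy as a question for further research [10, §§4.6, 7.4, 11.2].

A single round of the transform does fail on some inputs. We show that a constant number of rounds reproduces the Gaussian error on every input, with no additional samples.

### 1.1. The algorithm

We consider two random unitary matrices.

- **Complex case.** $U=D_1FD_2F$, where $F$ is the unitary DFT of order $n$. The diagonal matrices $D_i$ have independent entries, uniform on the unit circle.
- **Real case.** $U=D_1FD_2FD_3F$, where $F$ is the orthogonal Walsh–Hadamard matrix and $n$ is a power of two. The $D_i$ have independent random signs. The input is real in this case.

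> **Algorithm: Rerandomized range finder**
>
> *The input is a matrix $A$ with $n$ columns and a sample size $\ell$.*
>
> 1. Let $\Omega$ consist of $\ell$ columns of $U$, chosen uniformly without replacement.
> 2. Compute $A\Omega$ with fast transforms, in $O(n\log n)$ operations per row.
> 3. Return an orthonormal basis for the range of $A\Omega$.

The residual is $\mathcal E(\Omega)=(I-P_{A\Omega})A$, where $P_Y$ is the orthogonal projector onto the range of $Y$.

### 1.2. Performance analysis

Let $G$ be an $n\times\ell$ standard Gaussian matrix over the same field as $U$.

**Theorem 1.1 (Universality of the error).** *For each $\varepsilon>0$ there is an $n_0(\varepsilon)$ with the following property. Let $n\ge n_0$, let $A$ be any matrix with $n$ columns, and let $1\le\ell\le n/2$. Then $\Omega$ and $G$ can be coupled so that, with probability at least $1-\varepsilon$,*

$$
\big|\,\|\mathcal E(\Omega)\|_F-\|\mathcal E(G)\|_F\big|\le\varepsilon\|\mathcal E(G)\|_F
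$$

*and*

$$
\max_i\big|\sigma_i(\mathcal E(\Omega))-\sigma_i(\mathcal E(G))\big|\le\varepsilon\|\mathcal E(G)\|_F .
$$

The threshold $n_0$ depends on nothing but $\varepsilon$. The comparison is relative to the Gaussian error, however small that error is beside $\|A\|$. When the singular values decay quickly, the Gaussian error does not concentrate, and the theorem matches its whole distribution. Since $\mathcal E(\Omega)^*\mathcal E(\Omega)$ is the Nyström residual of $A^*A$, the result covers the trace error of that method too.

Two limitations should be stated. The proof gives no useful value for $n_0$. Also, the spectral error is matched only on the scale of the Frobenius error. This is a relative comparison when the residual has bounded stable rank, but we do not prove a relative spectral comparison in general.

### 1.3. Example: Constant oversampling

Combining Theorem 1.1 with Theorems 10.5 and 10.6 of [10] gives the next statement. The mean-square form of the first bound appears in the proof there.

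**Corollary 1.2.** *In the real case, let $n\ge n_0(\varepsilon)$, let $k,p\ge2$ satisfy $\ell=k+p\le n/2$, and put $\Delta^2=\sum_{j>k}\sigma_j(A)^2$. There is an event $\mathcal A$ of probability at least $1-\varepsilon$ such that*

$$
\mathbb E\big[\|\mathcal E(\Omega)\|_F^2;\mathcal A\big]\le(1+\varepsilon)^2\Big(1+\frac k{p-1}\Big)\Delta^2,
$$

$$
\mathbb E\big[\|\mathcal E(\Omega)\|;\mathcal A\big]\le\Big(1+\sqrt{\tfrac k{p-1}}\Big)\sigma_{k+1}+\Big(\frac{e\sqrt{k+p}}p+\varepsilon\sqrt{1+\tfrac k{p-1}}\Big)\Delta .
$$

For a fixed choice such as $p=10$, both are the Gaussian bounds up to a factor $1+O(\varepsilon)$, uniformly in $k$.

**Remark 1.3 (The number of rounds).** A matrix of rank $\ell$ has zero Gaussian error. The coupon-collector example in [10, Rem. 11.2] therefore rules out one Fourier round.

To rule out two Hadamard rounds, let $Z$ be the diagonal matrix of a nontrivial Walsh character. Take $A=(I+Z)/2$ and $\ell=n/2$. The shift $X=FZF$ commutes with $D_2XD_2$, so $U^*AU$ commutes with $Z$ when $U=D_1FD_2F$. Thus $U^*AU$ has two diagonal blocks of order $n/2$. Zero error requires the number of samples in each block to equal its rank, which has probability $O(n^{-1/2})$.

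### 1.4. Outline of paper

We view sampling as Cholesky elimination with uniformly random pivots (§3). The transform makes the initial matrix incoherent (§4). Elimination preserves incoherence until few effective dimensions remain (§5), and it makes the remaining vectors nearly Gaussian (§6). Section 7 tracks the size of the residual, and §8 assembles the proof. The appendix identifies the Gaussian limits.

## 2. Related work and historical context

**Structured test matrices.** Fast randomized transforms go back to Ailon and Chazelle [1] and, for low-rank approximation, to Sarlós [14] and Woolfe et al. [18]. The closest result to ours is due to Yang [19], who proved that two Hadamard rounds embed a $k$-dimensional subspace with $Ck/\varepsilon^2$ samples. Camaño et al. [4] obtained constant-factor error bounds from a one-sided injectivity property. Both approaches work with a sample size that is at least a constant multiple of $k$. Yang [20] also gave a geometric criterion for Gaussian accuracy as $n\to\infty$, with constants that depend on $k$ and $p$.

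**Universality.** Epperly and Webber [8] showed that rotation-invariant test matrices are minimax optimal, and they reported numerical evidence that other common choices perform alike. Oymak and Tropp [11] proved universality laws for independent entries. Dereziński et al. [7] derived the deterministic error formula in Theorem 8.1(a) for subgaussian sketches under a stable-rank assumption. Anderson and Farrell [2] proved that randomized Hadamard-type matrices produce asymptotic freeness, which concerns spectral distributions at proportional scale.

**Origins of the method.** Tao and Vu [15] proved universality of the least singular value for independent entries by reducing to a small, nearly Gaussian block. Our final step follows that plan, but we need a different source of Gaussianity. Moving a spectral parameter together with the matrix is the method of characteristics; see [17] and the related barrier method of [3].

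## 3. Preliminaries

### 3.1. Conventions

It suffices to show that every sequence of problems $(n,A,\ell)$ with $n\to\infty$ has a subsequence along which the theorem holds. We pass to subsequences freely.

"With high probability" (whp) means with probability $1-o(1)$. A quantity is *negligible* if it is whp at most $n^{-c}$ for some fixed $c>0$. Constants may depend on fixed moment orders. We write $\circ$ for the entrywise product and $J$ for the all-ones matrix. Tensors are taken over the reals and carry the Euclidean norm.

### 3.2. Sampling as elimination

Set $R_0=U^*A^*AU$. We may assume that $R_0$ is invertible. Indeed, Schur complements are continuous along $R_0+aI$ as $a\downarrow0$, and the conclusion of Theorem 1.1 survives weak limits of couplings.

Reveal the sampled indices one at a time and call them *pivots*. After $j\le\ell$ steps, let $I_j$ be the set of unused indices and put $n_j=n-j\ge n/2$. Let $R_j$ be the Schur complement of $R_0$ on $I_j$. The nonzero eigenvalues of $R_\ell$ are the squared singular values of $\mathcal E(\Omega)$.

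For $t>0$, define the contraction

$$
K_j(t)=tR_j(I+tR_j)^{-1}.
$$

Because $R_j^{-1}$ is a principal submatrix of $R_0^{-1}$, the matrix $K_{j+1}(t)$ is a Schur complement of $K_j(t)$. Define $t_*$, $\mu$, and $V$ by

$$
\operatorname{tr}K_0(t_*)=\ell+\tfrac12,\qquad \mu=\frac{\ell+1/2}{t_*},\qquad V=\operatorname{tr}\big[K_0(t_*)-K_0(t_*)^2\big].
$$

They depend only on $\ell$ and the singular values of $A$.

### 3.3. Paths

Given a deterministic $t_0$, we define a *path* by

$$
K_j=K_j(t_j),\qquad s_j=\operatorname{tr}K_j,\qquad t_{j+1}=(1-1/s_j)\,t_j .
$$

We also write

$$
q_j=\operatorname{tr}K_j^2,\qquad v_j=s_j-q_j,\qquad m_j=s_j/t_j,\qquad \tau_j=m_0t_j .
$$

We often omit the index $j$, and a prime denotes the next stage. With pivot $c$, one step reads

$$
K^\circ=K-K(I-K)(sI-K)^{-1},\qquad \pi=\frac{K^\circ e_c}{\sqrt{K^\circ_{cc}}},\qquad K'=K^\circ-\pi\pi^* . \tag{3.1}
$$

A path stops when $j=\ell$, when $\tau_j<8$, or when $m_j/m_0$ leaves $[1/2,2]$. Before it stops, $s_j\asymp\tau_j$, and the clock $\tau$ decreases by $m_0/m_j\in[1/2,2]$ per step. Hence

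$$
\sum_{i\le j}s_i^{-1-\gamma}\le C_\gamma s_j^{-\gamma}\qquad(\gamma>0). \tag{3.2}
$$

**Lemma 3.1 (Martingale sums).** *Let $L\ge\log n$. Let $\xi_j$ be martingale differences along a path, taking values in matrices of dimensions at most $n$. Suppose that $\|\xi_j\|\le bs_j^{-\gamma}$ and $\mathbb E_j\|\xi_j\|^2\le a^2s_j^{-1-2\gamma}$. With probability $1-O(n^{-9})$, for all $j$,*

$$
\Big\|\sum_{i\le j}\xi_i\Big\|\le C(bL+a\sqrt L)\,s_j^{-\gamma}.
$$

*Proof.* The matrix Freedman inequality [16] applies to a martingale with increments at most $B$ and summed conditional second moments at most $W$. It bounds the probability of ever exceeding $u$ by $2n\exp(-u^2/(2W+2Bu/3))$. Stop the sum at each dyadic level of $\tau$, use (3.2), and take a union bound. ∎

### 3.4. Frames

Represent a positive semidefinite matrix $K$ on an index set $I$ by vectors with $y_a^*y_b=|I|K_{ab}$. Let $y$ be uniform among these vectors. The covariance $\mathcal K=\mathbb E\,yy^*$ has the same nonzero eigenvalues as $K$. Let $g$ be a centered Gaussian vector with covariance $\mathcal K$, circular in the complex case.

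We call $K$ *Gaussian-like* if $\operatorname{tr}K=n^{o(1)}$ and, for all fixed $i,f\ge0$,

$$
\big\|\mathbb E\,|y|^{2i}y^{\otimes f}-\mathbb E\,|g|^{2i}g^{\otimes f}\big\|\quad\text{is negligible.} \tag{3.3}
$$

## Part II: Theory

## 4. Properties of the transform

The next result contains everything that we use about $U$.

**Proposition 4.1.** *Fix $0\preceq B\preceq I$ with $s=\operatorname{tr}B$. Put $K=U^*BU$, and let $O$ be its off-diagonal part. Each statement below holds whp.*

**(a)** *Every entry of $K-(s/n)I$ is $O(\|B\|_F\log n/n)$.*

**(b)** *If $s\ge n^c$, then $O\circ\bar O$ is within $2s^{-1/10}(s/n)$ of a multiple of $J$ in operator norm. In the complex case, $\|O\circ O\|$ obeys the same bound.*

**(c)** *If $s=n^{o(1)}$, then $K$ is Gaussian-like.*

*Proof of (a).* Index the coordinates by the underlying abelian group, so that $F_{ua}=n^{-1/2}\chi_a(u)$. Let $B'$ and $B''$ be the conjugates of $B$ that enter the last round and the preceding round. Let $\epsilon$ and $\epsilon'$ be the diagonals of those rounds. Then $K_{ab}=Q_{ab}+f_{b-a}$, where

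$$
Q_{ab}=\frac1n\sum_{u\ne v}\overline{\chi_a(u)}\chi_b(v)\,\bar\epsilon_u\epsilon_vB'_{uv},\qquad
f_h=\frac1n\sum_u\chi_h(u)B'_{uu}=\frac1n\sum_i\bar\epsilon'_i\epsilon'_{i-h}B''_{i,i-h}.
$$

We have $f_0=s/n$. All the other terms are quadratic forms with zero diagonal. For such a form, the Hanson–Wright inequality [13] gives $\mathbb P\{|\epsilon^*M\epsilon|>u\|M\|_F\}\le Ce^{-cu}$. This proves (a).

*Proof of (b).* Put $\gamma_{ab}=nK_{ab}/\sqrt s$. For $u\ne v$, put $w_{uv}=|B'_{uv}|^2/s$, and let $\theta=\sum w_{uv}\le1$. Let $N$ have zero diagonal and off-diagonal entries $(|\gamma_{ab}|^2-\theta)/n$. By Markov's inequality, it suffices to show that $\mathbb E\operatorname{tr}N^4=O(s^{-1/2})$.

This trace is the mean of $\prod(|\gamma_{ab}|^2-\theta)$ around a four-cycle with independent uniform vertices, omitting cycles with equal adjacent vertices. All fixed moments of the off-diagonal $\gamma_{ab}$, and of every $nQ_{ab}/\sqrt s$, are bounded. Moreover, $\sum_{h\ne0}\mathbb E|f_h|^2\le2s/n^2$. At a cost $O(n^{-1/2})$, we may therefore replace $\gamma_{ab}$ by $nQ_{ab}/\sqrt s$ and allow equal vertices.

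Condition on $B'$ and the vertices. A fixed real linear combination of the real and imaginary parts of these four variables has the form $\epsilon^*M\epsilon$. Here $M$ has zero diagonal, $\|M\|_F=O(1)$, and $\|M\|=O(s^{-1/2})$. Replacing the $\epsilon_u$ by Gaussians one at a time changes each fixed moment by $O(\sum_u\|Me_u\|^3)=O(s^{-1/2})$. The Gaussian form has cumulants $O(\operatorname{tr}|M|^r)=O(s^{-1/2})$ for $r\ge3$. By polarization, the mixed moments are within $O(s^{-1/2})$ of those of a Gaussian vector with the same covariance.

The covariances are sums of at most two terms

$$
\hat w=\sum_{u\ne v}w_{uv}\chi_{a'-a}(u)\chi_{b-b'}(v),
$$

where $(a,b)$ and $(a',b')$ are oriented edges of the cycle. Identical oriented edges give $\theta$. For other pairs, character orthogonality computes the mean of $|\hat w|^2$ over the vertices.

- Disjoint or consecutive edges give $\sum w_{uv}^2\le1/s$.
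- Edges with a common head or tail give $\sum_u(\sum_vw_{uv})^2\le1/s$.
- An edge and its reverse give $\sum_z(\sum_{u+v=z}w_{uv})^2$.

The last expression has expectation $O(1/n)$. In the real case, $B'$ has passed through two rounds, so its off-diagonal entries have $L^4$ norm $O(\sqrt s/n)$. In the complex case, $B'_{uv}$ is a term of that size plus $\tilde f_{v-u}$, where Parseval gives $\sum_h|\tilde f_h|^2\le s/n$. Each difference $v-u$ occurs at most twice on a line $u+v=z$ in $\mathbb Z_n$.

Wick's formula now gives $\mathbb E\operatorname{tr}N^4=O(s^{-1/2})$. In the complex case, the same argument applies to the entries $\gamma_{ab}^2/n$.

*Proof of (c).* Take $y_a=\sqrt nB^{1/2}Ue_a$. Split the eigenvalues of $B$ at $n^{-c}$ into a head and a tail. Let $y_a^{\rm t}$ be the tail component. Part (a) shows that $|y_a|^2\le n^{o(1)}$ and that the Gram matrix of the $y_a^{\rm t}$ is entrywise within $n^{-c/2+o(1)}$ of $(\operatorname{tr}B_{\rm tail})I$.

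The squared norm of a moment tensor is an average over pairs $(a,b)$. Hence every component with a tail slot is negligible, and $|y^{\rm t}|^2$ may be replaced by its mean. The same holds for $g$. It remains to compare $n^{O(c)}$ monomials in the head coordinates.

Such a monomial is a bounded multiple of a monomial $\phi(\xi_a)$, where $\xi_a=\sum_u\chi_a(u)\epsilon_uw_u$ has fixed dimension and identity covariance. Hoeffding's inequality in the preceding round gives $|w_u|^2=O(\log n/n)$ whp, simultaneously for all choices of coordinates. Gaussian replacement gives the correct mean of $\phi(\xi_a)$ up to $n^{-1/2+o(1)}$.

Resampling $\epsilon_u$ changes $n^{-1}\sum_a\phi(\xi_a)$ by $O(|w_u|)$ times a Fourier coefficient of $a\mapsto\nabla\phi(\xi_a)$, plus a remainder with $L^2$ norm $O(|w_u|^2)$. The Efron–Stein inequality and Parseval's identity bound the variance by $O(\log n/n)$. Choose $c$ small in terms of $i$ and $f$ to finish. ∎

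## 5. Elimination preserves incoherence

Fix $L=n^{o(1)}$ with $L\ge\log n$. At a stage of a path, write

$$
\rho=s/n_j,\qquad\eta=s^{-1/2},\qquad\delta=L^7\eta,\qquad x=\operatorname{diag}K,\qquad z=\operatorname{diag}K^2 .
$$

Let $O$ be the off-diagonal part of $K$, and put $H=O\circ\bar O$. For a vector $u$, let $u^\perp$ be $u$ minus its mean, and set $|u|_2=\|u\|/\sqrt n$. We call the stage *regular* if the following bounds hold.

- **(R1)** $|x^\perp|_2\le L^4\eta\rho$ and $\|x^\perp\|_\infty\le L^7\eta\rho$.
- **(R2)** $|z^\perp|_2\le L^{10}\eta\rho$ and $\|z^\perp\|_\infty\le L^{13}\eta\rho$.
- **(R3)** $|O_{ab}|\le L^8\eta\rho$ for all $a,b$.
- **(R4)** Each row of $H$ has Euclidean norm at most $L^2\rho/\sqrt n$.
- **(R5)** $H=\theta J+E$ with $\|E\|\le L^{-2}\rho$. In the complex case, also $\|O\circ O\|\le L^{-2}\rho$.
- **(R6)** $1/2\le m_j/m_0\le2$.

**Theorem 5.1 (Persistence of incoherence).** *Suppose that $s_0\ge n^c$. Then whp every stage is regular, up to and including the first stage with $\tau_j\le L^{100}$ or $j=\ell$.*

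Condition (R5) is what closes the argument. It prevents errors in the diagonal from reinforcing one another.

*Proof.* Proposition 4.1, applied to $K_0$ and $K_0^2$, gives all the bounds initially. In (R1)–(R4) it gives $CL$ in place of the stated powers. We stop at the first irregular stage and show that all the bounds still hold there with room to spare. Throughout, $s\ge cL^{100}$, and expectations are over the next pivot.

**Step 1: Size of an update.** Let $\tilde\pi$ be $\pi$ with its pivot entry set to zero. We use $\tilde\pi$ to define the updated quantities on all of $I_j$. They have their true values on $I_{j+1}$.

Call a Hermitian matrix *small* if its entries are $O(\delta\rho)$ and its rows have norm $O(\delta\sqrt\rho)$. A matrix $K\Delta K$ with $\|\Delta\|=O(\delta)$ is small. The matrix $K-K^\circ$ has entries $O(\rho/s)$ and row norms $O(\sqrt\rho/s)$. From (R1), (R3), and (R4),

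$$
\|\tilde\pi\|_\infty^2\le\frac{CL^{16}}n,\qquad
\mathbb E|\tilde\pi_a\tilde\pi_b|^2\le\frac{C(H^2)_{ab}}{n\rho^2}+\frac C{n^2}\le\frac{CL^4}{n^2}. \tag{5.1}
$$

**Step 2: Drifts.** With $D^\circ$ the diagonal part of $K^\circ$,

$$
\mathbb E\,\pi\pi^*=\frac{K^\circ(D^\circ)^{-1}K^\circ}{n_j}=\frac{K^2+\text{small}}s,\qquad K-K^\circ=\frac{K-K^2+\text{small}}s .
$$

The terms $K^2$ cancel in (3.1). Put $\beta=1-1/s+2/n_j$. Omitting the pivots $c=a,b$ from entry $(a,b)$ gives

$$
\mathbb E\,O'=\beta O+\text{small}/s. \tag{5.2}
$$

On the diagonal, use $1/K^\circ_{cc}=\rho^{-1}(1-x_c^\perp/\rho+O(\delta^2))$ and $H\mathbf 1=z-x\circ x$. This yields

$$
\mathbb E\,x_a'=x_a-\frac{x_a-z_a}s-\frac{z_a-x_a^2}s+\frac{(Hx^\perp)_a}{s\rho}+O(\delta^2\rho/s).
$$

Since $x_a^2=2\rho x_a-\rho^2+O(\delta^2\rho^2)$, we have, modulo constant vectors,

$$
\mathbb E\,x'\equiv\beta x+\frac{Hx^\perp}{s\rho}+O(\delta^2\rho/s). \tag{5.3}
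$$

Next,

$$
z_a'=((K^\circ)^2)_{aa}-2\operatorname{Re}\big[(K^\circ\pi)_a\overline{\tilde\pi_a}\big]+\|\pi\|^2|\tilde\pi_a|^2 .
$$

Up to $O(\delta\rho/s)$, the three terms have means

$$
z_a-\frac{2(z_a-(K^3)_{aa})}s,\qquad-\frac{2(K^3)_{aa}}s+\frac{2z_a}{n_j},\qquad\frac{(Hz)_a}{s\rho}.
$$

The mean of $z$ is $q/n_j$. Therefore, modulo constant vectors,

$$
\mathbb E\,z'\equiv\tilde\beta z+\frac{Hz^\perp}{s\rho}+O(\delta\rho/s),\qquad\tilde\beta=\beta-\frac{1-q/s}s\in(0,\beta]. \tag{5.4}
$$

For $H$, split each entry of $\mathbb E|O'|^2$ into a squared mean and a variance. The main variance term is $\mathbb E|\tilde\pi_a\tilde\pi_b|^2=n_j^{-1}(H^\circ(D^\circ)^{-2}H^\circ)_{ab}$, with $H^\circ$ formed from $K^\circ$. We obtain

$$
\mathbb E\,H'=\beta^2H+\frac1s\Big(\frac{H^2}\rho+W\Big), \tag{5.5}
$$

where $\|W\|\le C\delta\rho$ and the rows of $W$ have norm at most $C\rho/\sqrt n$. To check these error bounds, observe the following.

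- If $S$ is small, the rows of $\bar O\circ S$ have $\ell_1$ norm $O(\delta\rho)$ and $\ell_2$ norm $O(L^{15}\eta\rho/\sqrt n)$. The terms with two small factors are smaller still.
- Replacing $D^\circ$ by $\rho I$ and $H^\circ$ by $H$ costs $O(\delta\rho)$ in norm and $O(\delta L^2\rho/\sqrt n)$ per row, because $\|H\|\le C\rho$.
- The omitted diagonal of $H^2/\rho$ is $O(L^4\rho/n)$.
- The squared mean of $\tilde\pi\tilde\pi^*$ has row sums $O(\rho/s^2)$ and row norms $O(\rho^{3/2}/s^2)$.

The same computation gives (5.5) with $O\circ O$ in place of $H$.

**Step 3: Feedback terms.** For $u=x$ or $z$, conditions (R4) and (R5) imply

$$
|Hu^\perp|_2\le L^{-2}\rho|u^\perp|_2,\qquad\|Hu^\perp\|_\infty\le L^2\rho|u^\perp|_2 .
$$

By (R1) and (R2), the vector $E\mathbf 1$ is constant up to $O(L^{13}\eta\rho)$. Also $|\theta|\le C\rho/n$. Expanding $H=\theta J+E$ gives three facts:

- $H^2$ is within $CL^{-4}\rho^2$ of a multiple of $J$;
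- the rows of $H^2$ have norm $O(\rho^2/\sqrt n)$;
- $(H^3)_{aa}\le CL^2\rho^3/n$.

**Step 4: Fluctuations.** Set $\varphi_j=\rho_0\prod_{i<j}\beta_i$. Since $\sum1/n_i=O(1)$, we have $\varphi_j\asymp\tau_j/n\asymp\rho_j$. We apply Lemma 3.1 to the martingale parts of the following quantities. The table omits absolute constants.

| Quantity | Jump | Second moment | Accumulated bound |
|---|---|---|---|
| entry of $x/\varphi$ or $O/\varphi$ | $L^{16}/s$ | $L^4/s^2$ | $L^{5/2}\eta$ |
| entry of $z/\varphi$ | $L^8\eta$ | $L^{16}/s^2$ | $L^9\eta$ |
| $H/\varphi^2$ or $(O\circ O)/\varphi^2$, in norm | $L^{16}n/s^2$ | $L^{32}n^2/s^4$ | $L^{17}\eta/\rho$ |
| row of $H/\varphi^2$ | $L^{16}\sqrt n/s^{3/2}$ | $L^2n/s^3$ | $L^{3/2}/(\rho\sqrt n)$ |

The first line follows from (5.1). The second also uses $|(K^\circ\pi)_a|^2\le C\rho$ and $\mathbb E|(K^\circ\pi)_a|^2\le C\rho/s$. The third uses $\|M\circ\tilde\pi\tilde\pi^*\|\le\|M\|\|\tilde\pi\|_\infty^2$. In the fourth, the linear part has second moment at most $C\rho^{-4}\sum_bH^\circ_{ab}\mathbb E|\tilde\pi_a\tilde\pi_b|^2$, which is controlled by (5.1) and $(H^3)_{aa}$. The quadratic part has row norm at most $C\rho^{-2}\|\tilde\pi\|_\infty^3$ and contributes less.

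**Step 5: Summation.** Divide (5.2)–(5.4) by $\varphi'$ and (5.5) by $(\varphi')^2$. Sum using (3.2), and restrict to the surviving indices. Restriction decreases each norm and preserves constant vectors and multiples of $J$. In (5.4), the factors $\tilde\beta/\beta$ produce monotone weights in $[0,1]$, so summation by parts loses at most a factor two.

Up to constants, the resulting coefficients are:

- $L^{5/2}$ and $L^6$ in (R1);
- $L^9$ and $L^{12}$ in (R2);
- $L^7$ in (R3), $L^{3/2}$ in (R4), and $L^{-4}$ in (R5).

Each is of smaller order than its threshold.

Finally, $m'/m=s'/(s-1)$ and $s'=s-1+q/s-\|\pi\|^2+O(1/s)$. Thus $\log m$ has drift $O(\delta/s)$ and jumps $O(1/s)$. Its total change is $o(1)$, which gives (R6). ∎

## 6. Elimination produces Gaussian vectors

The initial frame may have far too little randomness to resemble a Gaussian family. Elimination repairs this, because it shrinks the non-Gaussian part of each moment tensor at a definite rate.

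**Theorem 6.1 (Emergence of Gaussian moments).** *In the setting of Theorem 5.1, suppose that whp the path reaches $\tau\le L^{100}$ and has $v_j\le L^2$ until then. The matrix $K$ at the first such stage is Gaussian-like.*

**Lemma 6.2.** *If a stage is Gaussian-like, then so are all later stages of the path, with uniform error bounds.*

*Proof of Theorem 6.1.* Start at the first stage $j_0$ with $\tau\le\sqrt n$, so that $s_{j_0}\ge n^{c'}$. Keep the frame indexed by $I_{j_0}$ from then on; used pivots become zero vectors. Only $O(\sqrt n)$ steps remain, so returning to the normalization of §3.4 costs a factor $1+O(n^{-1/2})$.

Put $\alpha=1-1/s$. One step applies to every frame vector the contraction

$$
C=(I-Q)C^\circ,\qquad C^\circ=\sqrt\alpha\,(I-\mathcal K/s)^{-1/2},
$$

where $Q$ projects onto the line through $C^\circ y_c$. Write $W=C^*C$.

Fix an order $h$, and let $T=\mathbb E\,y^{\otimes h}-\mathbb E\,g^{\otimes h}$. Then $T'=C^{\otimes h}T$. Let $T_{ik}$ be the contraction of $T$ with $i$ copies of $I$ and $k$ copies of $\mathcal K$. It has $f=h-2i-2k$ free slots. With brackets denoting contraction,

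$$
T'_{ik}=C^{\otimes f}\,T\big[W^{\otimes i},(W\mathcal KW)^{\otimes k}\big]. \tag{6.1}
$$

**The free slots.** By (R1), $\mathbb E\,Q$ lies between $(1\pm C\delta)\mathcal K/s$ in the semidefinite order. We claim that each real symmetric $B$ satisfies

$$
\mathbb E\|QBQ\|_F^2\le\frac{C|\operatorname{tr}B\mathcal K|^2}{s^2}+\frac{o(1)}s\|B\|_F^2 . \tag{6.2}
$$

Consider first the part of $B$ that is linear over the ground field. The Gram matrix of the operators $y_ay_a^*$ is a multiple of $K\circ\bar K$. By (R5), its compression to $\mathbf 1^\perp$ has norm $O(n^2\rho(L^{-2}+\rho))$. Hence $y_c^*By_c$ has variance $o(s)\|B\|_F^2$, while its mean is $O(|\operatorname{tr}B\mathcal K|)$. Divide by $|y_c|^2\asymp s$. The effect of $C^\circ=I+O(1/s)$ is $O(\|B\|_F/s)$. The conjugate-linear part is handled in the same way with $K\circ K$, and it has no mean term. This proves (6.2).

The projections $Q_a$ acting in different slots commute, so

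$$
(I-Q)^{\otimes f}\preceq I-\sum_aQ_a+\sum_{a<b}Q_aQ_b .
$$

Combine this with $(C^\circ)^2=I-(I-\mathcal K)/s+O(s^{-2})$ and (6.2) to obtain

$$
\mathbb E\|C^{\otimes f}T_{ik}\|^2\le\Big(1-\frac{f-o(1)}s\Big)\|T_{ik}\|^2+\frac C{s^2}\|T_{i,k+1}\|^2 . \tag{6.3}
$$

The last term is absent when $f<2$.

**The contracted slots.** Write $W=\alpha I+Z_1$ and $W\mathcal KW=\alpha\mathcal K+Z_2$. Up to $O(1/s)$ in Frobenius norm,

$$
Z_1=\mathcal K/s-Q,\qquad Z_2=(2\mathcal K^2-\mathcal K)/s-Q\mathcal K-\mathcal KQ+Q\mathcal KQ .
$$

We have $\|\mathcal K-\mathcal K^2\|_F\le\sqrt v$ and $\mathbb E\operatorname{tr}Q(I-\mathcal K)\le Cv/s$. Thus both matrices equal $\mathcal K/s-Q$ up to a term of mean square $O(L^2/s)$. Also, (R3) gives $\|\mathbb E\,Q\otimes Q\|^2\le C(L^{32}/s^2+1/n)$. For $Z=Z_1$ or $Z_2$, it follows that

$$
\|Z\|_F\le C,\qquad\|\mathbb E\,Z\|_F\le CL^7/s,\qquad\|\mathbb E\,Z\otimes Z\|\le CL^{16}/s .
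$$

The last bound extends to the mean of any tensor product of at least two such matrices. To see this, write its squared norm using an independent copy and apply Cauchy–Schwarz.

Expand (6.1) as $T'_{ik}=C^{\otimes f}(\alpha^{i+k}T_{ik}+S)$. Let $M$ be the largest norm among the tensors with fewer than $i+k$ contractions. The preceding bounds give

$$
\|\mathbb E\,S\|\le CL^{16}M/s,\qquad\mathbb E\|S\|^2\le CL^{16}M^2/s .
$$

For the cross term, note that $\mathbb E\|(I-W^{\otimes f})T_{ik}\|^2\le C\|T_{ik}\|^2/s$. Together with (6.3), this yields

$$
\mathbb E\|T'_{ik}\|^2\le\Big(1-\frac{h-o(1)}s\Big)\|T_{ik}\|^2+\frac{CL^{16}}s\big(M\|T_{ik}\|+M^2\big)+\frac C{s^2}\|T_{i,k+1}\|^2 .
$$

**The potential.** Set $\Phi=\sum_{i,k}L^{-40(i+k)}\|T_{ik}\|^2$. The weights absorb the last two terms, so $\mathbb E\,\Phi'\le(1-(h-o(1))/s)\Phi$. Hence $\Phi/\tau^{h-1/4}$ is a supermartingale if we kill it when regularity or the bound on $v$ fails.

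At stage $j_0$ we have $\Phi\le L^Cs^{h-1/2}$. When a slot is free, expand the squared norm over pairs of vectors and use (R3). When no slot is free, use (R1) and (R2). The Gaussian terms obey the same estimates.

At the final stage, the killed process therefore has $\mathbb E\,\Phi\le L^Cs_{j_0}^{-1/4}$. Markov's inequality gives (3.3). ∎

*Proof of Lemma 6.2.* Only $n^{o(1)}$ steps remain. Each has $C^*C=\alpha I+Z$ with $\|Z\|_F=O(1)$. Their product is a contraction with the same property, now with $\|Z\|_F=n^{o(1)}$. Expand $|Cy|^2=\alpha|y|^2+y^*Zy$ in (3.3). The errors grow by a factor $n^{o(1)}$, and deleting the used pivots has a negligible effect. ∎

## 7. The size of the residual

For a uniform pivot $c$, set

$$
X=n_jK_{cc},\qquad Z=n_j(K^2)_{cc},\qquad Y=X-Z .
$$

These are nonnegative, with means $s$, $q$, and $v$. Call a stage *tame* if

$$
\mathbb P\{|X-s|>s^{4/5}\}\le Cs^{-4},\qquad\operatorname{Var}Y\le Cs^{4/5}v+s^{-4},\qquad\operatorname{Var}Z\le Cs^{4/5}q+s^{-4}.
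$$

A regular stage is tame by (R1) and (R2). A Gaussian-like stage is tame whp by comparison of moments; the first condition follows from the fourteenth central moment of $X$.

**Proposition 7.1 (Conservation laws).** *Run a path while it is tame and $\tau_j\ge\tau$. Then*

$$
\sup_jv_j=O_{\mathbb P}(v_0+1),\qquad\sup_j|\log(m_j/m_0)|=O_{\mathbb P}(\tau^{-1/5}),
$$

$$
\sup_j|s_j-(s_0-j)|=O_{\mathbb P}\big((v_0+1)\tau^{-1/10}\big),
$$

*outside an event of probability $O(\tau^{-3})$. If $v_0\to\infty$ and the path runs whp until $\tau_j\asymp v_0^{1/3}$, then $\|K_j\|\to0$ in probability at that stage.*

*Proof.* Also stop at a pivot with $|X-s|>s^{4/5}$, and assign zero increments to that pivot. By (3.2), this happens with probability $O(\tau^{-3})$.

Elimination commutes with changing $t$, so we may eliminate first. Call the intermediate matrix $\tilde K$. Put $w=Y/X$ and $b=n_j(K^3)_{cc}/X$. Then

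$$
\operatorname{tr}\tilde K=s-1+w,\qquad\operatorname{tr}\tilde K^2=q-2b+(1-w)^2,\qquad\operatorname{tr}\tilde K^3=\operatorname{tr}K^3-1+O(w).
$$

Changing $t$ lowers each eigenvalue $\kappa$ by $\kappa(1-\kappa)/(s-\kappa)$. With $\phi(\kappa)=\kappa(1-\kappa)(1-2\kappa)$, we obtain

$$
\Delta s+1=w-\frac vs+O\Big(\frac ws+\frac v{s^2}\Big),\qquad
\Delta v=\frac{n_j\phi(K)_{cc}}X-\frac{\operatorname{tr}\phi(K)}s-w^2+O\Big(\frac ws+\frac v{s^2}\Big).
$$

Note that $|n_j\phi(K)_{cc}|\le Y$. Replace $1/X$ by $(1+O(s^{-1/5}))/s$, and bound the excluded pivots by Cauchy–Schwarz. With $e=(v+1)s^{-6/5}$, the result is

$$
|\mathbb E(\Delta s+1)|\le Ce,\qquad-\frac{v^2}{s^2}-Ce\le\mathbb E\,\Delta v\le Ce, \tag{7.1}
$$

$$
\mathbb E\big[(\Delta s+1)^2+(\Delta v)^2\big]\le C\Big(\frac{v^2}{s^2}+e\Big). \tag{7.2}
$$

In the corresponding computation for $q$, the terms in $\operatorname{tr}K^3$ cancel, and

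$$
\mathbb E\,\Delta q\le\Big(-2+\frac{2q}s+Cs^{-1/5}\Big)\frac qs+Cs^{-5/2}. \tag{7.3}
$$

By (7.1) and (3.2), $v+1$ is a supermartingale up to a bounded factor. This gives the first assertion. Stop if $v$ exceeds a large multiple of $v_0+1$. The next two assertions then follow from (7.1), (7.2), Doob's inequality, and $m'/m=1+(\Delta s+1)/(s-1)$.

For the last assertion, consider $\psi=1/v-1/s=q/(sv)$, which starts below $1/v_0$. As long as $\psi\le2/v_0$ and $\tau_j\ge v_0^{0.99}$, we have $v\ge cv_0^{0.99}$. Taylor's formula, (7.1), and (7.2) give

$$
\mathbb E\,\Delta\psi\le Cs^{-6/5}v^{-1},\qquad\operatorname{Var}\Delta\psi\le Cs^{-6/5}v^{-14/5}.
$$

The sums are $o(v_0^{-1})$ and $o(v_0^{-2})$. Hence $\psi\le2/v_0$ persists whp, and $q/s=v\psi=o(1)$ when the clock reaches $v_0^{0.99}$.

From that stage on, stop if $q/s>1/20$. By (7.3), both $q/\tau_j$ and $q/\tau_j^{1.8}$ are supermartingales apart from the last term there, which we sum using (3.2). The first shows that the new stop occurs with probability $o(1)$. The second shows that, when $\tau_j\asymp v_0^{1/3}$,

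$$
q=O_{\mathbb P}\big(v_0^{\,0.99-1.8(0.99-1/3)}+v_0^{-1/2}\big)=o_{\mathbb P}(1).
$$

Finally, $\|K\|^2\le q$. ∎

## 8. The limiting error

For a positive semidefinite matrix $R$, write

$$
\Lambda(R)=(\operatorname{tr}R,\lambda_1(R),\lambda_2(R),\dots),
$$

with the product topology. For a positive contraction $K$ with eigenvalues $\kappa_i$, put $\vartheta(K)=\sum_i\kappa_i(1-\kappa_i)\delta_{\kappa_i}$. Let $R_G=\mathcal E(G)^*\mathcal E(G)$.

**Theorem 8.1 (The three regimes).**

**(a)** *If $V\to\infty$, then $\Lambda(R_\ell/\mu)$ and $\Lambda(R_G/\mu)$ converge in probability to $(1,0,0,\dots)$.*

**(b)** *If $\ell\to\infty$ and $\vartheta(K_0(t_*))$ converges weakly to a finite measure $\vartheta_\infty$, then they have the same limit law. That law depends only on $\vartheta_\infty$ and the field.*

**(c)** *If $\ell$ is constant, they have a common limit law along a subsequence.*

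*In each case, the first coordinate of the limit is almost surely positive and finite.*

Every sequence has a subsequence of one of these types. Couple the two sequences by Skorokhod's theorem, and use $\lambda_i(R)\le\operatorname{tr}R/i$ to obtain uniformity in $i$. Theorem 1.1 follows on taking square roots.

The proof of Theorem 8.1 needs one more lemma.

**Lemma 8.2 (The last samples).** *Fix $r$. Suppose that $K=M(I+M)^{-1}$ is Gaussian-like and $|\operatorname{tr}K-r-\frac12|\le\frac14$. Form the residual of $M$ after $r$ uniform pivots, or after $r$ Gaussian samples. The two laws of $\Lambda$ are tight, and their Prokhorov distance tends to zero.*

*Proof.* Condition on $K$, and pass to a subsequence along which every $\operatorname{tr}K^e$ converges. Up to probability $O(1/n)$, the pivots are independent. Let $Y$ contain their frame vectors. The eliminated matrix $K$ has the same nonzero spectrum as $(I-P_Y)\mathcal K(I-P_Y)$. Its power traces are continuous functions of the numbers $\operatorname{tr}\mathcal K^e$ and the matrices $\Gamma_e=Y^*\mathcal K^eY$, wherever $\Gamma_0$ is invertible.

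A mixed moment of the entries of the $\Gamma_e$ is a contraction of the tensors in (3.3). Contractions between different tensors are bounded by products of norms. Contractions within one tensor use either $I$, which (3.3) includes, or $\mathcal K^e$, which has bounded Frobenius norm. Hence the mixed moments agree asymptotically with the Gaussian ones. Those variables have uniformly exponential tails, so their limits are determined by their moments.

In the Gaussian model, $\det\Gamma_0$ is a product of positive quadratic forms with conditional means at least $\operatorname{tr}K-r+1>1$. Thus the limit of $\Gamma_0$ is invertible almost surely.

Finally, $\kappa_{r+1}\le(r+3/4)/(r+1)$, so the eigenvalues of $M$ beyond the first $r$ have bounded sum. By (A.1), the Gaussian residual of $M$ has tight trace. We may therefore invert the map $M\mapsto M(I+M)^{-1}$ in the limit. ∎

*Proof of Theorem 8.1.* We use paths with $t_0\in[t_*/2,2t_*]$, for which $s_0\asymp\ell$ and $v_0\asymp V$. Each such path is whp tame while $\tau_j\ge V^{1/3}$. Along a subsequence, one of three cases applies.

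- If $V\ge n^c$, use Theorem 5.1 with $L=\log n$.
- If $\ell=n^{o(1)}$, use Proposition 4.1(c) and Lemma 6.2.
- If $V=n^{o(1)}$ and $\ell\ge n^c$, take $L=V+\log n$. Theorem 5.1 gives tameness until $\tau\le L^{100}$. Proposition 7.1 shows that this level is reached before step $\ell$ and that $v\le L^2$ whp. Theorem 6.1 and Lemma 6.2 cover the later stages.

**(a)** Fix $a\in(0,1/2)$, and start paths at $(1\pm a)t_*$. Both have $m_0=(1+O(a))\mu$.

The upper path has $s_0\ge\ell+aV/2$. Apply Proposition 7.1 with $\tau=V^{1/3}$. The error in $s_j$ is $o_{\mathbb P}(V)$, so the path runs whp to step $\ell$. Hence

$$
\operatorname{tr}R_\ell\ge m_\ell=(1+o_{\mathbb P}(1))m_0 .
$$

The lower path has $s_0\le\ell+\frac12-aV$. For the same reason, it reaches $\tau_j\asymp V^{1/3}$ whp before step $\ell$. There $\|K_j\|=o_{\mathbb P}(1)$. Since $R_j=t_j^{-1}K_j(I-K_j)^{-1}$,

$$
\operatorname{tr}R_j=(1+o_{\mathbb P}(1))m_0,\qquad\|R_j\|=o_{\mathbb P}(m_0).
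$$

Further elimination decreases both quantities. Let $a\to0$.

For the Gaussian statement, apply this result to $AO$, where $O$ is an independent Haar matrix. The range of $O\Omega$ has the same law as the range of $G$.

**(b)** Fix a large $r$ and set $j=\ell-r$. Let $K_j$ belong to the path from $t_*$. Compare it with the path from $xt_*$, where $1<x\le2$. Proposition 7.1 gives

$$
s_j=r+\tfrac12+O_{\mathbb P}(r^{-1/10}),\qquad m_j/\mu=1+O_{\mathbb P}(r^{-1/5}).
$$

It also shows that the difference of the two traces has changed by $O_{\mathbb P}(r^{-1/10})$. Since $t=s/m$, the ratio of the two parameters tends to $x$ as $n\to\infty$ and then $r\to\infty$.

Two stages with the same $R_j$ and parameter ratio $x$ have traces that differ by

$$
\int\frac{x-1}{1+(x-1)\kappa}\,d\vartheta(K_j)(\kappa).
$$

These integrals bound the total mass. For rational $x\in(1,2]$, they determine the measure. Hence $\vartheta(K_j)\to\vartheta_\infty$ in probability, in the same order of limits.

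The matrix $K_j$ is Gaussian-like, so Lemma 8.2 replaces the last $r$ pivots by Gaussian samples. Now let $r\to\infty$ sufficiently slowly with $n$. Since $t_j\mu/r\to1$, Proposition A.1 identifies the limit law of $\Lambda(R_\ell/\mu)$. The same proposition, applied to $K_0(t_*)$ with $\ell$ samples, gives the same limit for $\Lambda(R_G/\mu)$.

**(c)** Apply Lemma 8.2 to $K_0(t_*)$ with $r=\ell$. Each sample lowers $\operatorname{tr}K$ by at most one, so both residual traces are at least $1/(2t_*)=\mu/(2\ell+1)$. ∎

## Appendix A. Limits of the Gaussian residual

Let $G$ be standard Gaussian with $r$ columns. For positive semidefinite $N$, write

$$
\operatorname{Res}(N)=N-NG(G^*NG)^\dagger G^*N,\qquad N[x]=N(I+xN)^{-1}.
$$

For invertible $N$, the residual is the inverse of the compression of $N^{-1}$ to $\ker G^*$. Hence $\operatorname{Res}$ is monotone, and $\operatorname{Res}(N[x])=\operatorname{Res}(N)[x]$.

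### A.1. Technical background

Split a diagonal $N$ into $k\le r$ head entries and a tail $N_2$, and split $G$ accordingly. Theorem 9.1 of [10] gives

$$
\operatorname{tr}\operatorname{Res}(N)\le\operatorname{tr}N_2+\|N_2^{1/2}G_2G_1^\dagger\|_F^2 . \tag{A.1}
$$

For $k\le r-2$, the right side has mean at most $(1+k/(r-k-1))\operatorname{tr}N_2$.

Consider an $h\times r$ Gaussian matrix with $r-h$ fixed, and let $\omega_1\le\omega_2\le\cdots$ be its nonzero squared singular values. By [12], each finite set of the numbers $r\omega_i$ converges jointly in law to positive limits. Moreover, for $d\ge2$,

$$
\mathbb E\sum_{i>d}(r\omega_i)^{-1}\le C/d. \tag{A.2}
$$

To see this, reduce the smaller dimension by $d$, and use interlacing and the mean of an inverse Wishart matrix.

### A.2. The limit law

**Proposition A.1.** *Let $r\to\infty$, and let $0\prec K\prec I$ satisfy $\operatorname{tr}K-r\to\frac12$ and $\vartheta(K)\to\vartheta_\infty$ weakly. Put $N=r^{-1}K(I-K)^{-1}$ and $R=\operatorname{Res}(N)$. Then $\Lambda(R)$ has a limit law that depends only on $\vartheta_\infty$ and the field. Its first coordinate is almost surely positive and finite.*

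*Proof.* Take $K$ diagonal. Fix $a\in(0,1/2)$ such that $1-a$ is not an atom of $\vartheta_\infty$. The *head* consists of the $h$ indices with $\kappa_i>1-a$. The following quantities converge to limits determined by $\vartheta_\infty$ and $a$:

- $\gamma=\sum_{\rm head}(1-\kappa_i)/\kappa_i$;
- the integer $p=r-h=\sum_{\rm tail}\kappa_i-\sum_{\rm head}(1-\kappa_i)-\frac12+o(1)$;
- the ordered tail entries of $rN$, and their sum.

Let $\bar N$ equal $1$ on the head and $N[1]$ on the tail. Put $\bar R=\operatorname{Res}(\bar N)$.

**Step 1: Flattening the head.** We have $\mathbb E\operatorname{tr}\bar R\le C$, uniformly in $a$. Indeed, raise to $1$ all entries with $\kappa_i>1/2$; there are $r+O(1)$ of them. Set $O(1)$ of these to zero so that at most $r-2$ remain. This last change alters the residual by bounded rank and bounded norm. The other entries have sum $O(1/r)$, so (A.1) applies.

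Let $D$ equal $(1-\kappa_i)/\kappa_i$ on the head and zero elsewhere. Then

$$
R[1]=\bar R^{1/2}\big(I+r\bar R^{1/2}D\bar R^{1/2}\big)^{-1}\bar R^{1/2}. \tag{A.3}
$$

The law of $\bar R$ is invariant under rotations of the head. After a Haar rotation, the entries of $D$ have variance $O(\operatorname{tr}D^2/h^2)=O(a/r^2)$. Also, the tail block of $\bar R\preceq\bar N$ has trace $o(1)$. Therefore

$$
\|r\bar R^{1/2}D\bar R^{1/2}-\gamma\bar R\|_F=O_{\mathbb P}(\sqrt a)+o_{\mathbb P}(1).
$$

The same bound holds for the trace norm of $R[1]-\bar R[\gamma]$.

**Step 2: The flat head.** Put $W=G_{\rm head}^*G_{\rm head}$ and $T=G_{\rm tail}^*(rN_{\rm tail})G_{\rm tail}$. For fixed $x>0$, Jacobi's identity for complementary minors gives

$$
\det(I+x\bar R)=\det(I+x\bar N)\,\frac{\det(G^*\bar N[x]G)}{\det(G^*\bar NG)} .
$$

Up to a factor $1+o(1)$ and relative changes $O(1/r)$ in the coefficient of $T$, this equals $\Psi(1+x)/\Psi(1)$, where

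$$
\Psi(x)=x^{-p}\det(W+xT/r)=\text{const}\cdot x^{\max(-p,0)}\det\big(I+x(rW)^\dagger T'\big).
$$

Here $T'$ is obtained from $T$ by eliminating its block on $\ker W$, which has dimension $\max(p,0)$.

Work in an eigenbasis of $W$, ordered by increasing eigenvalue. In this basis, $T$ keeps its law and remains independent of $W$. Each fixed corner of $T$ converges in law to $\sum_i\nu_ig_ig_i^*+\nu_0I$. The $g_i$ are independent Gaussian vectors, the $\nu_i$ are the limiting tail entries, and $\nu_0$ is the rest of their limiting sum.

If $p\ge0$, then $\sum_{\rm tail}\kappa_i\ge p+\frac12-o(1)$. Hence the limiting corner of order $p+1$ is nonsingular. By (A.2) and Fischer's inequality, truncating the last determinant to $d$ coordinates changes its logarithm by $O_{\mathbb P}(1/d)$.

The hard-edge convergence in §A.1 now gives joint convergence of the numbers $\det(I+x\bar R)$. The limit is almost surely nonconstant in $x$. Since the trace is tight and this function determines $\Lambda$, the law of $\Lambda(\bar R)$ converges, with an almost surely positive first coordinate.

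Letting $a\to0$ in Step 1 shows that $\Lambda(R[1])$ has a limit law determined by $\vartheta_\infty$. Its first coordinate is also positive. Indeed, for fixed $a$, (A.3) gives $\operatorname{tr}R[1]\ge\operatorname{tr}\bar R/(1+r\operatorname{tr}D\bar R)$, and the denominator has bounded mean.

**Step 3: Returning to $R$.** It remains to show that $\|R\|$ is tight. Order the $\kappa_i$ decreasingly.

If $\kappa_{r+1}$ stays away from $1$, the entries of $N$ beyond the first $r$ have sum $O(1/r)$. Tightness follows from (A.1) with $k=r$, the hard-edge limit, and (A.2).

If $\kappa_{r+1}\to1$, then $\sum_{i\le r+1}(1-\kappa_i)\ge\frac12-o(1)$. Thus $\gamma\ge\frac12-o(1)$ for every $a$. Step 1 gives $\|R[1]\|\le\frac23+o_{\mathbb P}(1)$, and so $\|R\|\le2+o_{\mathbb P}(1)$. ∎
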